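\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\per}{\mathsf{per}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathit{Decomp}}
\newcommand{\Occ}{\mathit{Occ}}
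\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\LPF}{\mathit{LPF}}
\newcommand{\PLCP}{\mathit{PLCP}}
\newcommand{\ccap}{\mathit{cap}}
\newcommand{\hist}{\mathit{hist}}
\newcommand{\SMP}{\textsc{Sparse Matching Problem}}

\begin{document}

\title{Powers, Antipowers and Every Pattern in Between:\\ Near-Linear Counting and Linear-Space Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of a pattern $\pi$ of length $k$ is a word made of $k$ blocks of a common length, in which two blocks coincide exactly when the corresponding letters of $\pi$ do.
Powers and antipowers are the two extreme cases.
Kociumaka et al.\ (LATA 2019) gave algorithms for $k$-antipowers whose cost grows polynomially with $k$, and a data structure for antipower queries in which the product of space and query time is quadratic.
We show that for every pattern, of any length, the instances in a word of length $n$ can be counted in $\Oh(n\log^4 n)$ time, either as fragments or as different factors.
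They can be listed in $\Oh(n\log^4 n+C)$ time, where $C$ is the size of the output.
We also give a data structure of linear size that returns, in polylogarithmic time, the number of different blocks of any fragment for any block length; in particular, it answers antipower queries.
Finally, we count $k$-antipower fragments and factors for all $k$ together in $\Oh(n\log^5 n)$ time.
Our main tools are a near-linear description of equal blocks for all block lengths and an algorithm for parameterized matching in a changing text.
\end{abstract}

\section{Introduction}
In a power all blocks are equal.
In an antipower, a notion due to Fici et al.~\cite{FRSZ}, all blocks are different.
Every way of prescribing which blocks are equal defines a regularity that lies between these two.
Intermediate notions, based on the multiplicities of blocks, were studied combinatorially by Defant~\cite{Defant} and Burcroff~\cite{Burcroff}.
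We show that every fully prescribed regularity of this kind can be found in near-linear time.

Let $x=y_0\cdots y_{k-1}$, where $k\ge2$ and the \emph{blocks} $y_i$ have a common length $d\ge1$, called the \emph{base}.
Let $\pi$ be any word of length $k$, called the \emph{pattern}. Then:
\begin{itemize}
\item $x$ is a \emph{$\pi$-instance} (or a $(\pi,d)$-instance) if $y_i=y_j \Leftrightarrow \pi[i]=\pi[j]$ for all $i,j$;
\item $x$ is a \emph{$k$-power} if it is an instance of a pattern with $k$ equal letters;
\item $x$ is a \emph{$k$-antipower} (or a $(k,d)$-antipower) if it is an instance of a pattern with $k$ different letters.
\end{itemize}
Thus the $\pi$-instances are the images of $\pi$ under injective uniform morphisms.
For example, $\mathtt{ab\,ba\,ab\,bb}$ is an instance of $\mathtt{XYXZ}$.
For $d=1$ we obtain the parameterized matches of Baker~\cite{Baker}, with all letters treated as parameters.
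The common length is essential: without it, deciding if a word splits into $k$ different blocks is already NP-complete~\cite{FMMS}.

We look for instances, of all bases, in a word $w$ of length $n$.
A \emph{fragment} of $w$ is determined by its two endpoints, and the word that it spells is a \emph{factor}.
An \emph{antipower query} gives a fragment and an integer $k$, and asks if the fragment is a $k$-antipower.
The first algorithms were given by Badkobeh et al., who asked for output-sensitive reporting and for better data structures.

\begin{fact}[\cite{BFP}]\label{fct:bfp}
The $k$-antipower fragments of $w$ can be listed in $\Oh(n^2/k)$ time.
Antipower queries take $\Oh(k)$ time with $\Oh(n)$ space, or $\Oh(1)$ time with $\Oh(n^2)$ space.
\end{fact}

Kociumaka et al.\ made progress on both questions by means of runs and gapped repeats.

\begin{fact}[\cite{KRRSWZ}]\label{fct:k}
\begin{enumerate}[label=(\alph*)]
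\item The $k$-antipower fragments of $w$ can be counted in $\Oh(nk\log k)$ time, and listed in additional time proportional to their number.
\item The different $k$-antipower factors of $w$ can be counted in $\Oh(nk^4\log k\log n)$ time.
\item For every $r\in\{1,\ldots,n\}$, antipower queries take $\Oh(r)$ time with $\Oh(n^2/r)$ space.
\end{enumerate}
\end{fact}

These bounds leave polynomial gaps.
For $k$ close to $\sqrt n$, both ways of counting fragments need about $n^{1.5}$ time, and counting for all $k$ takes at least quadratic time.
With linear space, a query may take linear time.
For a general pattern, one can run parameterized matching for each base and each remainder modulo the base, which again costs about $n^2/k$.

\paragraph{\bf Our results}
We work in the word RAM model, and the letters are integers bounded by a polynomial in $n$.
The notation $\Ot$ hides factors $\log^{\Oh(1)}n$.

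Our main result holds for every pattern $\pi$, given as part of the input.
The $\pi$-instances in $w$ have a representation of size $\Oh(n\log^2 n)$.
They can be counted, as fragments or as different factors, in $\Oh(n\log^4 n)$ time, and listed in additional time proportional to the output (Theorems~\ref{thm:repr}, \ref{thm:count} and~\ref{thm:distinct}).
These algorithms are deterministic, and the bounds depend neither on the length of $\pi$ nor on the number of its different letters.
On the way, we maintain the parameterized matches of a pattern in $\Oh(\log^2 n)$ amortized time per substitution in the text (Corollary~\ref{cor:dyn}).

Our second result is a data structure of size $\Oh(n)$ that answers antipower queries in $\log^{\Oh(1)}n$ time (Theorem~\ref{thm:query}).
More generally, it returns the number of different blocks in the fragment.
Constant query time is possible in $\Oh(n^{1+\varepsilon})$ space (Proposition~\ref{prop:const}).

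Our third result counts the $k$-antipower fragments and the different $k$-antipower factors for all $k$ in $\Oh(n\log^5 n)$ total time (Theorem~\ref{thm:all}).

So all these problems are solved optimally up to polylogarithmic factors.
We do not remove those factors.
For small $k$ the algorithms of Fact~\ref{fct:k} are faster, and the exponent of the logarithm in Theorem~\ref{thm:query} is large.
We leave open whether antipowers can be listed in $\Oh(n+C)$ time, where $C$ is their number, and whether linear space allows constant query time.

\paragraph{\bf Structure of the paper}
We keep the geometric view of~\cite{KRRSWZ}, in which positions are cells of a grid of width $d$; it is recalled in Section~\ref{sec:prelim}.
We use neither runs nor gapped repeats.
In Section~\ref{sec:links} we link each block to the nearest equal block in its column, and show that the links change rarely from one column to the next.
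Section~\ref{sec:dyn} shows that one such change has a constant-size effect on a suitable description of the matches of any pattern.
The main result follows in Section~\ref{sec:count}.
Queries are the subject of Section~\ref{sec:query}, and antipowers of all orders are counted in Section~\ref{sec:all}.

\section{Preliminaries}\label{sec:prelim}
Positions are numbered from $0$.
We write $[i\dd j]$, $[i\dd j)$ and $(i\dd j]$ for closed and half-open intervals of integers, and $w[i\dd j)$ for the corresponding fragment.
The reversal of $u$ is $u^R$, and its smallest period is $\per(u)$.
Logarithms are binary, and a \emph{dictionary} is a balanced search tree.

The nonempty suffixes of $w$ have \emph{ranks} $1,\ldots,n$ in lexicographic order.
A \emph{suffix query} asks for the rank of a suffix, for the suffix of a given rank, or for the length of the longest common prefix of two suffixes.
After $\Oh(n)$-time preprocessing, suffix queries take constant time~\cite{KSB,BF}.

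A \emph{basic interval} has the form $[i2^j\dd(i+1)2^j)$.
In a universe of size $n^{\Oh(1)}$, each point lies in $\Oh(\log n)$ basic intervals.
Each interval $I$ has a partition $\D(I)$ into $\Oh(\log n)$ maximal basic intervals.

For $d\in[1\dd n]$, the grid $\G_d$ has $m_d=\floor{n/d}$ rows and $d$ columns.
Its cell $(r,t)$ stands for the position $a=rd+t$ and, if $a\le n-d$, it \emph{holds} the block $w[a\dd a+d)$.
Only the cells of the last row with $t>n\bmod d$ hold nothing.
A fragment with $k$ blocks of length $d$ occupies $k$ consecutive cells of one column.
Note that $\sum_d m_d=\Oh(n\log n)$.

A \emph{rectangle} is a product of an interval of rows and an interval of columns.
An interval of positions is a union of at most three rectangles.

\begin{fact}[static range tree; see {\cite[Section 3]{KRRSWZ}}]\label{fct:tree}
After $\Oh(m)$-time initialization, a family of subintervals of $[0\dd m)$ can be maintained under insertions and deletions in $\Oh(\log m)$ time each.
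The points outside its union can be counted in $\Oh(1)$ time and listed in $\Oh(1)$ time per point.
\end{fact}

We allow repeated intervals; their multiplicities can be kept in a dictionary.

\begin{corollary}\label{cor:klee}
Given $R$ rectangles in $\G_d$, the uncovered cells can be counted in $\Oh(m_d+R\log n)$ time, and listed in additional time proportional to their number.
\end{corollary}
\begin{proof}
The sides of the rectangles divide the columns into at most $2R+1$ ranges.
We visit the ranges from left to right and keep the row intervals of the current rectangles in the structure of Fact~\ref{fct:tree}.
All columns of a range have the same uncovered rows.
\end{proof}

To count different factors, we discard all occurrences but the first.
Let $\Rep(\ell)$ be the set of positions $a\le n-\ell$ such that the factor $w[a\dd a+\ell)$ also starts at a position smaller than $a$.

\begin{lemma}\label{lem:rep}
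The sets $\Rep(1),\ldots,\Rep(n)$ consist of at most $n$ maximal intervals in total, and these can be found in $\Oh(n)$ time.
The set $\Rep(\ell)$ consists of $\Oh(\frac n\ell\log n)$ maximal intervals.
\end{lemma}
\begin{proof}
Let $\LPF[a]$ be the length of the longest factor that starts both at $a$ and at a smaller position, with $\LPF[0]=\LPF[n]=0$.
This array can be computed in $\Oh(n)$ time~\cite{CI}.
We have $\Rep(\ell)=\{a:\LPF[a]\ge\ell\}$ and $\LPF[a+1]\ge\LPF[a]-1$.
Hence each maximal interval of $\Rep(\ell)$ ends at a position $a$ with $\LPF[a]=\ell$.
There are thus at most $n$ intervals in total, and a scan of $\LPF$ opens and closes each in constant time.

Let $\PLCP[a]$ be the length of the longest common prefix of $w[a\dd n)$ and the suffix of the preceding rank (or $0$ if there is none).
The array $\PLCP$ is a permutation of $\LPF[0\dd n)$~\cite{CI}.
Divide it into maximal stretches in which each entry is one less than the previous entry.
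The first entries of the stretches are so-called irreducible values, so their sum is $\Oh(n\log n)$~\cite{KMP}.
The value $\ell$ appears at most once in a stretch, and only if the first entry is at least $\ell$.
So it appears $\Oh(\frac n\ell\log n)$ times.
\end{proof}

We will meet long binary words with few ones.
Such a word $B$ is given by its length and the sorted positions of its ones.
By $\bar B$ we denote $B$ extended with zeros to all integer positions.

\begin{lemma}\label{lem:sparse}
Let $B$ be a binary word of length at most $n$ with $c\ge1$ ones.
In $\Oh(c\log n)$ time we can compute $\per(B)$ and prepare for testing equality of two fragments of $\bar B$ in $\Oh(\log n)$ time.
\end{lemma}
\begin{proof}
We prepare suffix queries on the sequence of distances between consecutive ones.
Given two fragments of equal length, we locate their ones by binary search.
We then compare the numbers of ones, the offsets of the first ones, and the sequences of distances.

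The longest border of $B$ without a one is the shorter of the leading and the trailing stretch of zeros.
If a border of length $|B|-p$ contains a one, then $B[a+p]=1$, where $a$ is the position of the first one.
This leaves at most $c$ values of $p$, each checked by one equality test.
\end{proof}

\section{Computing a compact representation of links}\label{sec:links}
A \emph{link} of a sequence $s$ is a pair $(r,r')$ such that $r'$ is the smallest index greater than $r$ with $s[r']=s[r]$.
Links are a form of Baker's encoding~\cite{Baker}.
Two entries are equal exactly when a path of links joins them.
Also, the links of a fragment of $s$ are the links of $s$ with both ends in that fragment.
This gives the following.

\begin{observation}\label{obs:links}
Let $a=rd+t$, where $t\in[0\dd d)$ and $a+kd\le n$.
Let $L$ be the set of links of column $t$ of $\G_d$ with both ends in $[r\dd r+k)$.
\begin{enumerate}[label=(\alph*)]
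\item The fragment $w[a\dd a+kd)$ is a $(\pi,d)$-instance if and only if $L$, shifted by $-r$, is the set of links of $\pi$.
\item This fragment has exactly $k-|L|$ different blocks.
\end{enumerate}
\end{observation}

\begin{example}
For $w=\mathtt{abbaabbb}$ and $d=2$, the columns are $(\mathtt{ab},\mathtt{ba},\mathtt{ab},\mathtt{bb})$ and $(\mathtt{bb},\mathtt{aa},\mathtt{bb})$.
Both have the single link $(0,2)$, although the blocks in each of the first three rows differ.
Instances of $\mathtt{XYX}$ start at positions $0$ and $1$, and a $(3,2)$-antipower starts at position $2$.
\end{example}

We first give the blocks names that change rarely along a row.
A block is cut at a multiple of $d$, and its two parts are named separately.
This resembles the use of heavy paths in two suffix trees in~\cite[Section~7]{KRRSWZ}.
In place of a heavy path we use the rank divisible by the highest power of two, a device known from z-fast tries~\cite{BBPV}.

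\begin{lemma}\label{lem:names}
The cells of $\G_d$ that hold blocks can be given names of $\Oh(\log n)$ bits so that:
\begin{enumerate}[label=(\alph*)]
\item two cells of one column have equal names if and only if they hold equal blocks;
\item the named cells of each row split into $\Oh(\log n)$ intervals, called \emph{pieces}, on which the name is constant.
\end{enumerate}
The pieces of a given row, with their names, can be found in $\Oh(\log n)$ time by suffix queries on $w$ and $w^R$.
\end{lemma}
\begin{proof}
For a nonempty factor $u$ of $w$, the ranks of the suffixes that begin with $u$ form an interval.
Let $\rho(u)$ be its element divisible by the highest power of two.
It is unique, because one of any two consecutive multiples of $2^j$ is a multiple of $2^{j+1}$.
For the empty word we put $\rho=0$.
Different factors of the same length have disjoint intervals, and hence different values of $\rho$.

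Fix a position $c<n$.
For $j\in[0\dd\floor{\log n}]$, let $\lambda_j$ be the greatest length of a common prefix of $w[c\dd n)$ and a suffix whose rank is divisible by $2^j$.
Let $\rho_j$ be such a rank attaining the maximum.
It suffices to inspect the nearest multiple of $2^j$ on each side of the rank of $w[c\dd n)$, so $\Oh(1)$ suffix queries give $\lambda_j$ and $\rho_j$.
We have $n-c=\lambda_0\ge\lambda_1\ge\cdots$, and we end this sequence with an extra $0$.
If $\lambda_{j+1}<\ell\le\lambda_j$, then the interval of $w[c\dd c+\ell)$ contains $\rho_j$ and no multiple of $2^{j+1}$.
Hence $\rho(w[c\dd c+\ell))=\rho_j$.
So, as a function of $\ell$, this value is constant on $\Oh(\log n)$ intervals, which we find in $\Oh(\log n)$ time.

Define $\rho'$ in the same way for $w^R$.
For a cell $(r,t)$ let $c=(r+1)d$.
Its block is $w[c-d+t\dd c+t)$, and we name it
\[\bigl(\,\rho'(w[c-d+t\dd c)^R),\ \rho(w[c\dd c+t))\,\bigr).\]
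In a fixed column the two parts have fixed lengths, which gives~(a).
In a fixed row $c$ is fixed, and merging the breakpoints of the two components gives~(b).
\end{proof}

Next we sweep $\G_d$ from left to right.
A piece in row $r$ with columns $[t_1\dd t_2)$ is \emph{born} at time $(2t_1+1)n+r$ and \emph{dies} at time $2t_2n+r$.
These times are pairwise different, and a piece dies before the next piece of its row is born.
Let
\[\theta_t=(2t+2)n.\]
Just before time $\theta_t$, the living pieces are exactly those that meet column $t$.

Let $\Lambda$ be the set of pairs of rows $r<r'$ whose living pieces have the same name, while no living piece in a row between them has this name.
Consider the birth of a piece in row $r$.
Let $r^-<r<r^+$ be the nearest rows whose living pieces have its name; we call them the \emph{neighbours} of the event.
The birth deletes $(r^-,r^+)$ from $\Lambda$ and inserts $(r^-,r)$ and $(r,r^+)$; pairs with a missing neighbour are omitted.
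A death does the reverse.
We call these insertions and deletions \emph{updates}, and give each the time of its event.

A \emph{segment} is a triple $(r,r',I)$, where $I$ is an interval of columns, each of which has the link $(r,r')$.

\begin{lemma}\label{lem:links}
\begin{enumerate}[label=(\alph*)]
\item The sweep of $\G_d$ makes $\Oh(m_d\log n)$ updates.
After those with time less than $\theta_t$, the set $\Lambda$ is the set of links of column $t$.
\item The links of all columns of $\G_d$ are described by $\Oh(m_d\log n)$ segments.
\end{enumerate}
Over all $d$ there are $\Oh(n\log^2n)$ updates and segments, and they can be computed in $\Oh(n\log^3n)$ time.
\end{lemma}
\begin{proof}
Each piece causes at most six updates, so (a) follows from Lemma~\ref{lem:names}.
For (b), match each insertion of a pair, at time $\theta$, with its next deletion, at time $\theta'$.
This gives the segment with columns $\{t:\theta<\theta_t\le\theta'\}$, which we drop if it is empty.
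To compute the updates, we sort the events and keep the pairs (name, row) of the living pieces in a dictionary.
\end{proof}

\section{Parameterized matching in a changing text}\label{sec:dyn}
One update can create or destroy many matches of $\pi$, and they need not be regularly spaced.
We therefore describe the positions that do not match, as a union of overlapping intervals.

Let $\Lambda$ be a set of pairs $(r,r')$ with $0\le r<r'<m$, where $k\le m\le n$.
We say that $r\in[0\dd m)$ \emph{fits} if the pairs of $\Lambda$ with both ends in $[r\dd r+k)$, shifted by $-r$, are exactly the links of $\pi$.
This section proves the following.

\begin{proposition}\label{prop:dyn}
Let $\Lambda$, initially empty, undergo insertions and deletions.
We can maintain a family $\J$ of intervals whose union is the set of $r\in[0\dd m)$ that do not fit.
Initially $|\J|\le m$.
Each update of $\Lambda$ inserts and deletes $\Oh(1)$ intervals and takes $\Oh(\log^2n)$ amortized time.
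Initialization takes $\Oh(m)$ time, after a single $\Oh(k\log^2n)$-time preprocessing of $\pi$.
\end{proposition}

\subsection{Reduction to Sparse Matching Problem}
We separate the links by their length.
For $q\in[1\dd k)$, let $B_q$ be the binary word of length $k-q$ with $B_q[i]=1$ exactly when $(i,i+q)$ is a link of $\pi$.
Let $T_q$ be the binary text, indexed by all integers, with $T_q[x]=1$ exactly when $(x,x+q)\in\Lambda$.
Then
\begin{equation}\label{eq:fit}
r\text{ fits}\quad\Longleftrightarrow\quad B_q\text{ occurs in }T_q\text{ at position }r\text{ for every }q\in[1\dd k).
\end{equation}
An update flips at most one bit of one text.
The words $B_q$ have total length $\Theta(k^2)$, but fewer than $k$ ones in total.

Let $B$ be a binary word that contains a one, and let $p=\per(B)$.
The \emph{head} of $B$ is its prefix of length $\min(|B|,2p)$.
A \emph{break} of a text $T$ is a position $x$ with $T[x]\ne T[x+p]$.

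\begin{lemma}\label{lem:head}
The head $H$ of $B$ contains a one, and $\per(H)=p$.
The word $B$ occurs in $T$ at $r$ if and only if $H$ occurs at $r$ and there is no break in $[r\dd r+|B|-p)$.
\end{lemma}
\begin{proof}
The word $B$ is determined by its length, its period $p$ and its first $p$ letters.
This gives the first and the last statement.
Suppose that $H$ has a period $p'<p$.
Then $H\ne B$, so $|H|=2p$.
By the theorem of Fine and Wilf~\cite{FW}, $\gcd(p,p')$ is a period of $H$.
As it divides $p$, it is also a period of $B$, a contradiction.
\end{proof}

\begin{example}
For $\pi=\mathtt{XAXBXCX}$, the only word $B_q$ that contains a one is $B_2=10101$.
Its period is $2$ and its head is $1010$.
\end{example}

Breaks are easy to maintain. For heads we need to solve the following problem.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{problem}\SMP

\smallskip\noindent
\textbf{Input:} A binary word $H$ with $c\ge1$ ones and $|H|\le\min(n,2\per(H))$.
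A text $T$, initially all zeros, whose bits at positions in $[0\dd n)$ are flipped one at a time.

\smallskip\noindent
\textbf{Output:} After each flip, the occurrences of $H$ in $T$ that it destroyed or created.
\end{problem}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:smp}
In \SMP, a flip destroys at most two occurrences and creates at most two.
They can be found in $\Oh(\log^2n)$ amortized time, after $\Oh(c\log^2n)$-time preprocessing of $H$.
Starting a new text takes $\Oh(1)$ time.
\end{lemma}

We prove this lemma in Section~\ref{subsec:smp}.

\begin{proof}[Proof of Proposition~\ref{prop:dyn}]
We compute the links of $\pi$ by sorting its letters.
Let $Q$ be the set of $q$ for which $B_q$ contains a one.
For $q\in Q$ we compute $p_q=\per(B_q)$ by Lemma~\ref{lem:sparse}, and preprocess the head $H_q$ by Lemma~\ref{lem:smp}.
This takes $\Oh(k\log^2n)$ time in total.

The family $\J$ consists of the following intervals, restricted to $[0\dd m)$:
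\begin{enumerate}
\item $(x-|B_q|\dd x]$, for each $q\notin Q$ and each $x$ with $T_q[x]=1$;
\item $(x+p_q-|B_q|\dd x]$, for each $q\in Q$ and each $x$ with $T_q[x]\ne T_q[x+p_q]$;
\item $\{r\}$, for each $r$ such that some $H_q$ with $q\in Q$ does not occur in $T_q$ at $r$.
\end{enumerate}
By~\eqref{eq:fit} and Lemma~\ref{lem:head}, their union is the set of positions that do not fit.
At the start only intervals of type 3 can be present.

We keep the ones of each text in a dictionary.
A flip of $T_q[x]$ with $q\notin Q$ inserts or deletes one interval of type 1.
For $q\in Q$ it affects only the two intervals of type 2 that correspond to $x$ and $x-p_q$.
For type 3 we store, for each $r\in[0\dd m)$, the number of $q\in Q$ such that $H_q$ occurs in $T_q$ at $r$.
These counters start at zero, and $\{r\}$ is present exactly when its counter is below $|Q|$.
By Lemma~\ref{lem:smp}, a flip changes at most four counters, and we find them in $\Oh(\log^2n)$ amortized time.
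\end{proof}

\subsection{Solution to Sparse Matching Problem}\label{subsec:smp}
Amir et al.~\cite{ALLS} match a static pattern in a dynamic text, but their preprocessing reads both words in full, which we cannot afford.
We combine their idea of covering the text by factors of the pattern with a sparse version of Vishkin's deterministic sample~\cite{Vishkin}.

\begin{proof}[Proof of Lemma~\ref{lem:smp}]
Let $h=|H|$ and $p=\per(H)$.
A flip at $x$ affects only the occurrences that start in $(x-h\dd x]$.
Occurrences are at least $p$ apart and $h\le2p$, so this interval contains at most two of them before the flip and at most two after it.
We keep the occurrences in a dictionary, which gives the destroyed ones.
It remains to find the new ones.

Given a set $Z\subseteq[0\dd h)$, call $r$ a \emph{candidate} if $T[r+i]=H[i]$ for all $i\in Z$.
Every occurrence is a candidate.

\begin{claim}\label{clm:sample}
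In $\Oh(c\log^2n)$ time we can choose $Z$ of size at most $1+\log c$, with $H[i]=1$ for some $i\in Z$, so that the following holds for every text.
An occurrence in an interval of at most $p$ positions is the first or the last candidate in that interval.
\end{claim}
\begin{proof}
For $e\in[0\dd p)$, let \emph{copy} $e$ be the word $H$ placed on $[e\dd e+h)$.
At a position $z$ of this interval it shows the letter $H[z-e]$.
We discard copies in rounds, using one position $z$ in each round.

In the first round $z=p-1$, which lies in every copy, and we keep the copies that show a one.
As $H[0\dd p)$ contains a one, between $1$ and $c$ copies remain.
While at least two remain, let $e$ be the smallest and $e'$ the largest of them.
Since $e'-e<p$ is not a period of $H$, these two copies show different letters at some $z\in[e'\dd e+h)$.
This position lies in all remaining copies.
We keep those that show the less frequent letter at $z$, breaking a tie arbitrarily.
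At least one and at most half of them survive.
A round takes $\Oh(c\log n)$ time using the list of ones.

Let $f$ be the last copy, and let $Z$ consist of the numbers $z-f$ over all rounds.
Suppose that $r$ is a candidate and that copy $e$ was discarded using $z$. Then
\[T[(r-f+e)+(z-e)]=T[r+z-f]=H[z-f]\ne H[z-e].\]
So no position of $[r-f\dd r-f+p)$ other than $r$ is an occurrence.
Now let $r_1<r<r_2$, where $r$ is an occurrence and $r_1,r_2$ are candidates.
Then $r\ge r_1-f+p$ and $r<r_2-f$, so $r_2-r_1>p$.
\end{proof}

For every $r$ we maintain the number of $i\in Z$ with $T[r+i]\ne H[i]$.
Its initial value is positive and independent of $r$, so we store only the counters that have been touched, in a dictionary.
Another dictionary holds the candidates.
A flip at $x$ changes the counters of $x-i$ for $i\in Z$, which takes $\Oh(\log^2n)$ time.
We then split $(x-h\dd x]$ into two intervals of at most $p$ positions, and test the first and the last candidate in each.

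\begin{claim}
We can test if $H$ occurs at a given $r\in(-n\dd n)$ in $\Oh(\log n)$ amortized time per test and per flip.
\end{claim}
\begin{proof}
We keep, in a dictionary, a partition of $[-n\dd2n)$ into intervals.
Each interval has a label $\delta$ such that $T[y]=\bar H[y-\delta]$ for all its positions $y$.
At the start there is one interval, with label $2n$.
A flip at $x$ cuts out the interval $\{x\}$ and gives it a valid label; one exists because $\bar H$ contains both letters.

To test $r$, we cut the partition at $r$ and at $r+h$, and scan the intervals in between from left to right.
For each, one equality test in $\bar H$ (Lemma~\ref{lem:sparse}) tells if $r$ is also a valid label for it.
We stop at the first failure; $H$ occurs at $r$ exactly when there is none.
In either case, we merge the intervals that passed into one, with label $r$.

A flip or a test adds at most two intervals, and a scan of $j$ intervals removes at least $j-2$.
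Hence each operation handles $\Oh(1)$ intervals in the amortized sense.
\end{proof}

There are at most four tests per flip, which completes the proof of the lemma.
\end{proof}

We note a consequence that does not involve blocks.

\begin{corollary}\label{cor:dyn}
After $\Oh(n\log^2n)$-time preprocessing, the parameterized matches of a pattern in a text of length $n$ can be maintained in $\Oh(\log^2n)$ amortized time per substitution in the text.
They can be counted in $\Oh(1)$ time and listed in $\Oh(1)$ time per match.
\end{corollary}
\begin{proof}
Let $\Lambda$ be the set of links of the text.
A substitution changes at most six links, which we find in a dictionary of pairs (letter, position).
We store $\J$ and the interval $(n-k\dd n)$ in the structure of Fact~\ref{fct:tree}.
\end{proof}

\section{Counting instances of any pattern in $\Oh(n\log^4n)$ time}\label{sec:count}
Let $\Occ_\pi(d)\subseteq[0\dd n-kd]$ be the set of starting positions of $(\pi,d)$-instances in $w$.

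\begin{theorem}\label{thm:repr}
Let $w$ be a word of length $n$ and $\pi$ a pattern of length $k\le n$.
For each $d\le n/k$, the complement of $\Occ_\pi(d)$ in $\G_d$ is a union of $\Oh(\frac nd\log n)$ rectangles.
These $\Oh(n\log^2n)$ rectangles can be computed in $\Oh(n\log^4n)$ total time.
\end{theorem}
\begin{proof}
We preprocess $\pi$ once.
For each $d$ we feed the updates of Lemma~\ref{lem:links}, in order of time, to the structure of Proposition~\ref{prop:dyn} with $m=m_d$.
An interval that enters $\J$ at time $\theta$ and leaves at time $\theta'$ yields the rectangle with these rows and with columns $\{t\in[0\dd d):\theta<\theta_t\le\theta'\}$.
Here $\theta=-1$ for the initial intervals, and $\theta'=\infty$ for those that never leave.

By Lemma~\ref{lem:links}(a) and Observation~\ref{obs:links}(a), a position $rd+t\le n-kd$ is covered exactly when it is not in $\Occ_\pi(d)$.
We cover the positions greater than $n-kd$ by $\Oh(1)$ further rectangles.
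There are at most $m_d$ initial intervals.
Each of the $\Oh(m_d\log n)$ updates adds $\Oh(1)$ rectangles and costs $\Oh(\log^2n)$ amortized time.
Summing over $d$ gives the bounds.
\end{proof}

Applying Corollary~\ref{cor:klee} to every grid, we obtain the main result for fragments.

\begin{theorem}\label{thm:count}
For every pattern $\pi$ of length at most $n$, the fragments of a word of length $n$ that are $\pi$-instances can be counted in $\Oh(n\log^4n)$ time.
They can be listed in $\Oh(n\log^4n+C)$ time, where $C$ is their number.
\end{theorem}

The same bounds hold for factors.

\begin{theorem}\label{thm:distinct}
For every pattern $\pi$ of length at most $n$, the different factors of a word of length $n$ that are $\pi$-instances can be counted in $\Oh(n\log^4n)$ time.
Their first occurrences can be listed in $\Oh(n\log^4n+C)$ time, where $C$ is their number.
\end{theorem}
\begin{proof}
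Instances with different bases have different lengths.
The first occurrences of those with base $d$ form the set $\Occ_\pi(d)\setminus\Rep(kd)$.
So before applying Corollary~\ref{cor:klee}, we add at most three rectangles to $\G_d$ for each maximal interval of $\Rep(kd)$.
By Lemma~\ref{lem:rep}, this adds $\Oh(n)$ rectangles in total.
\end{proof}

\section{Answering antipower queries}\label{sec:query}
We write a query as $(a,d,k)$, meaning the fragment $w[a\dd a+kd)$ with blocks of length $d$.
Let $a=r_0d+t$ with $t\in[0\dd d)$.
By Observation~\ref{obs:links}(b), we need to detect, or to count, the links $(r,r')$ of column $t$ with
\begin{equation}\label{eq:inside}
r\ge r_0\quad\text{and}\quad r'<r_0+k.
\end{equation}

\subsection{Warmup: Constant query time}
\begin{proposition}\label{prop:const}
For every fixed $\varepsilon>0$, a data structure of size $\Oh(n^{1+\varepsilon})$, built in $\Oh(n^{1+\varepsilon})$ time, answers antipower queries in $\Oh(1)$ time.
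\end{proposition}
\begin{proof}
Let $b=\ceil{n^{\varepsilon/3}}$, and consider the intervals $[ib^j\dd(i+1)b^j)$ with $b^j\le n$.
Each column lies in $\Oh(1)$ of them, and each interval of columns is a union of $\Oh(b)$ of them.
For each segment $(r,r',I)$ of $\G_d$ and each part $J$ of $I$, we create a key $(d,J,r)$ with value $r'$.
We then replace each value by the minimum over the keys with the same $d$ and $J$ and with row at least $r$.

The keys are integers of $\Oh(\log n)$ bits.
We store them in a trie of degree $b$ and constant depth, in which a missing child points to the next larger key.
Its size is $\Oh(nb^2\log^2n)=\Oh(n^{1+\varepsilon})$.
For each $J$ containing $t$, a query finds the first key that is at least $(d,J,r_0)$.
A link satisfying~\eqref{eq:inside} exists exactly when, for some $J$, this key begins with $(d,J)$ and has value less than $r_0+k$.
\end{proof}

\subsection{Searching among keys that are not stored}
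In linear space we cannot keep even one machine word for each row of each grid.
However, by Lemma~\ref{lem:names}, any piece can be recomputed quickly.
Function inversion~\cite{Hellman,FN} allows searching among objects that are recomputed on demand.
This was used for substring search by Corrigan-Gibbs and Kogan~\cite{CK}, and developed in general form by Aronov et al.~\cite{ACDI}.
The next lemma is a version of their technique.
We include a proof, in the style of rainbow tables~\cite{Oechslin}, to obtain the exact guarantees that we need.

\begin{lemma}\label{lem:implicit}
Let $N=\Ot(n)$.
Suppose that each index $i\in[0\dd N)$ has an integer key and an integer weight, of $\Oh(\log n)$ bits each, which can be computed from $i$ in $\Ot(1)$ time.
In $\Ot(n)$ expected time we can build a structure of $\Oh(n/\log^2n)$ words with the following property.
Given $z$, it returns the nearest keys below and above $z$, and the total weight of the indices with keys below $z$.
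The answers are always correct and take $\Ot(1)$ worst-case time.
\end{lemma}
\begin{proof}
We may assume that $n$ is large and, after adding dummy indices, that $N\ge n$.
We break ties between keys by the index.
Let $b\ge16$ be a sufficiently large power of $\ceil{\log n}$, and let $s=\ceil{N/b}\le N/8$.
Sort the indices by key and divide them into $s$ \emph{buckets} of at most $b$ consecutive ones.
For each bucket we store its first key with its index, and the total weight of all earlier buckets.
After a binary search, a query needs only the contents of $\Oh(1)$ buckets.
So it suffices to list a given bucket in $\Ot(1)$ time.

The product of the pairwise differences of the indices in a bucket has fewer than $b^2\log N$ prime factors.
Let $\mu=\Ot(1)$ be the $\ceil{b^2\log N}$th prime.
For each bucket $u$ we find and store a prime $\mu_u\le\mu$ modulo which its indices are pairwise different.
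For an index $i$ in bucket $u$, let
\[\varphi(i)=u\mu+(i\bmod\mu_u).\]
This function is injective.
It can be evaluated in $\Ot(1)$ time, because a binary search for the key of $i$ finds $u$.
To list a bucket, it is enough to invert $\varphi$ at $\mu$ points.

Let $P=\Ot(n)$ be a prime greater than $N$ and $s\mu$.
We use functions $g(y)=((\alpha y+\beta)\bmod P)\bmod N$, with $\alpha\in[1\dd P)$ and $\beta\in[0\dd P)$ chosen uniformly.
For different $y,y'\in[0\dd P)$, the pair $(\alpha y+\beta,\alpha y'+\beta)$ is uniform over pairs of different residues modulo $P$.
Hence, for every $i\in[0\dd N)$,
\begin{equation}\label{eq:hash}
\Pr[g(y)=g(y')]\le\tfrac1N,\qquad \Pr[g(y)=i]\ge\tfrac1{2N},\qquad \Pr[g(y)=g(y')=i]\le\tfrac4{N^2}.
\end{equation}
Let $\tau=\ceil{4(N/s)\ln(4N)}=\Ot(1)$, and draw such functions $g_0,\ldots,g_{\tau-1}$ independently.
Let $X_0$ be any set of $s$ indices.
Let $X_{j+1}$ be the set $g_j(\varphi(X_j))$, completed to size $s$ with the smallest missing indices, which we call \emph{fresh}.

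By~\eqref{eq:hash} and inclusion--exclusion, for any $X_j$ a fixed index belongs to $X_{j+1}$ with probability at least
$\frac s{2N}-\frac{2s^2}{N^2}\ge\frac s{4N}$.
It therefore misses all the sets with probability at most $\frac1{4N}$, and the sets cover $[0\dd N)$ with probability at least $\frac34$.
The number of fresh indices in a step is at most the number of colliding pairs, whose expectation is at most $\frac{s^2}{2N}$.
By Markov's inequality, with probability at least $\frac34$ there are at most $2\tau s^2/N=\Oh(s\log N)$ fresh indices over all steps.
We repeat the construction until both events hold.

Join each pair $(j+1,i')$, where $i'\in X_{j+1}$ is not fresh, to one pair $(j,i)$ with $i\in X_j$ and $g_j(\varphi(i))=i'$.
This divides the pairs $(j,i)$ with $i\in X_j$ into paths.
Each path starts in $X_0$ or at a fresh index, so there are $\Oh(s\log N)$ paths.
For a path with last pair $(j,i)$, we store its first pair in a dictionary under $(j,\varphi(i))$.
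We also store the functions $g_j$, and discard the sets $X_j$.
The space is $\Oh(s\log N+\tau)=\Oh(n/\log^2n)$ words, by the choice of $b$.

To invert $\varphi$ at $y$, we try every $j\in[0\dd\tau]$.
We put $y_j=y$ and $y_{\ell+1}=\varphi(g_\ell(y_\ell))$ for $\ell\in[j\dd\tau)$, and look up each $(\ell,y_\ell)$.
Every path found is regenerated from its first pair, and its indices are tested.
If $y=\varphi(i)$, then $i\in X_j$ for some $j$, and for this $j$ we find the path through $(j,i)$.
This takes $\Oh(\tau^3)$ evaluations of $\varphi$, that is, $\Ot(1)$ time.
\end{proof}

\subsection{A data structure of linear size}
\begin{theorem}\label{thm:query}
For a word of length $n$ there is a data structure of size $\Oh(n)$ that, given $(a,d,k)$, returns the number of different blocks of $w[a\dd a+kd)$ in $\log^{\Oh(1)}n$ worst-case time.
In particular, it answers antipower queries.
It is built in $\Ot(n)$ expected time, and its answers are always correct.
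\end{theorem}
\begin{proof}
We store the structures for suffix queries on $w$ and $w^R$, and apply Lemma~\ref{lem:implicit} twice.
Keys are tuples in lexicographic order.
An index that describes no object gets a dummy maximal key and weight $0$.

A row $r$ of $\G_d$ is encoded by $e=\floor{\log d}$ and the number $r2^e+(d-2^e)<n$.
A piece is encoded by its row and its number within the row.
So the pieces of all grids have codes in a range of size $\Oh(n\log^2n)$.
By Lemma~\ref{lem:names}, a piece can be recovered from its code in $\Oh(\log n)$ time.

The first application finds the neighbours of events.
Consider a piece with name $\nu$ in row $r$ of $\G_d$, which is born at time $\theta'$ and dies at time $\theta''$.
For each $J\in\D([\theta'\dd\theta''))$ we define the key $(d,\nu,J,r)$.
Its index consists of the code of the piece and the number of $J$ in the decomposition, so Lemma~\ref{lem:implicit} applies with $N=\Oh(n\log^3n)$.

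Consider an event of this piece, at time $\theta$.
Another piece of $\G_d$ is alive at that time exactly when it has a key whose interval contains $\theta$.
For each of the $\Oh(\log n)$ basic intervals $J$ containing $\theta$, we find the nearest keys below and above $(d,\nu,J,r)$.
Among those that begin with $(d,\nu,J)$, the nearest rows on the two sides of $r$ are the neighbours.
Thus the at most six updates caused by a piece can be computed from its code in $\Ot(1)$ time.

The second application sums updates.
Consider an update of the pair $(r,r')$ in $\G_d$ at time $\theta$.
For all basic intervals $J\ni\theta$ and $K\ni r$ we define the key $(d,J,K,r')$.
Its weight is $+1$ for an insertion and $-1$ for a deletion.
Its index consists of the code of the piece, the number of the update, and the levels of $J$ and $K$.
By the previous paragraph, Lemma~\ref{lem:implicit} applies with $N=\Oh(n\log^4n)$.

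By Lemma~\ref{lem:links}(a), the weights of the updates of $(r,r')$ before time $\theta_t$ sum to $1$ if $(r,r')$ is a link of column $t$, and to $0$ otherwise.
Hence the number of links satisfying~\eqref{eq:inside} is the total weight of the keys $(d,J,K,r')$ with
\[J\in\D([0\dd\theta_t)),\qquad K\in\D([r_0\dd n)),\qquad r'<r_0+k.\]
These keys form $\Oh(\log^2n)$ ranges, and each range takes two queries to the second structure.
We subtract the total from $k$, as in Observation~\ref{obs:links}(b).
\end{proof}

Apart from the support for suffix queries, this structure takes only $o(n)$ bits.
For the alphabet $[0\dd\sigma)$ with $2\le\sigma\le n$, a compressed suffix tree answers suffix queries in polylogarithmic time within $\Oh(n\log\sigma)$ bits~\cite{Sadakane}.
So polylogarithmic query time is possible even in $\Oh(n\log\sigma)$ bits, which is proportional to the size of the word itself.

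\section{Counting antipowers of all orders}\label{sec:all}
The segments of Lemma~\ref{lem:links} do not depend on $k$, so all orders can share one pass over each grid.
Let $S_d(k,a)$ be the number of $(k,d)$-antipower fragments that start at positions at least $a$.
To compute these numbers we need an auxiliary structure.
Its amortization follows the folklore technique known as segment tree beats.

\begin{lemma}\label{lem:lower}
Let $E[0\dd d)$ be an array whose entries are initially all equal to $m$, where $d,m\le n$.
A \emph{lowering} $(I,v)$ sets $E[t]:=\min(E[t],v)$ for all $t$ in an interval $I$.
A sequence of $U\ge1$ lowerings can be performed in $\Oh(U\log^3n)$ total time so that:
\begin{enumerate}[label=(\alph*)]
\item at any moment, the entries of a given interval that are at least a given $z$ can be counted in $\Oh(\log^2n)$ time;
\item the changes of the multiset of entries are reported as $\Oh(U\log n)$ pairs $(v,c)$, each meaning that $c$, possibly negative, is added to the multiplicity of $v$.
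\end{enumerate}
\end{lemma}
\begin{proof}
We use the binary tree of basic intervals, restricted to $[0\dd d)$.
A node $J$ stores a number $\ccap(J)$.
For $t\in J$, let $E_J[t]$ be the smallest cap on the path from $J$ to the leaf $t$, ends included.
The array $E$ is $E_J$ for the root $J$.
The node also stores a dictionary $\hist(J)$ of the values of $E_J$ with their positive multiplicities, augmented with subtree sums.
Initially $\ccap(J)=m$ and $\hist(J)$ has the single entry $(m,|J|)$.
A node is stored only once a lowering reaches it.

To perform $(I,v)$, we treat each $J\in\D(I)$ in turn.
We set $\ccap(J):=\min(\ccap(J),v)$ and \emph{process} each entry $(v',c)$ of $\hist(J)$ with $v'>v$.
In $\hist(J)$ we move its multiplicity $c$ from $v'$ to $v$.
In each proper ancestor $J'$ we move multiplicity $c$ from $\min(v',\mu)$ to $\min(v,\mu)$, where $\mu$ is the smallest cap on the path from $J'$ to the parent of $J$.
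Moves at the root are reported.
Processing an entry takes $\Oh(\log^2n)$ time and removes it from $\hist(J)$.

A move with $\mu\le v$ changes nothing, so every effective move goes from a value above $v$ to $v$.
Thus a lowering creates $\Oh(1)$ entries in each node of $\D(I)$ and in each of their ancestors, which makes $\Oh(\log n)$ entries.
Hence $\Oh(U\log n)$ entries are processed in total.
This gives the running time and~(b).

For (a), we consider each node $J$ in the decomposition of the query interval.
It contributes nothing if a proper ancestor has a cap below $z$.
Otherwise it contributes the total multiplicity of the values at least $z$ in $\hist(J)$.
\end{proof}

\begin{lemma}\label{lem:batch}
Any batch of $M$ values $S_d(k,a)$ can be computed in $\Oh(n\log^5n+M\log^2n)$ time.
\end{lemma}
\begin{proof}
Fix $d$.
Let $e(r,t)$ be the minimum of the number of blocks in column $t$ and of all $r''$ such that $(r',r'')$ is a link of this column with $r'\ge r$.
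By Observation~\ref{obs:links}, a $(k,d)$-antipower starts at $rd+t$ if and only if $e(r,t)\ge r+k$.

We visit the rows $r=m_d-1,\ldots,0$ and maintain $E[t]=e(r,t)$ by Lemma~\ref{lem:lower}, with $m=m_d$.
In the first visited row we lower the columns $t>n\bmod d$ to $m_d-1$.
In every row $r$ we perform the lowering $(I,r')$ for each segment $(r,r',I)$.
A pair $(v,c)$ reported in row $r$ is recorded as a triple $(r,v,c)$.
The initial array is recorded as $(m_d-1,m_d,d)$.

Let $a=r_0d+t_0$ with $t_0\in[0\dd d)$.
If $r_0\ge m_d$, then $S_d(k,a)=0$.
Otherwise we compute this value just after the visit of row $r_0$.
The contribution of row $r_0$ is the number of $t\ge t_0$ with $E[t]\ge r_0+k$, which Lemma~\ref{lem:lower}(a) provides.

It remains to count the rows $r>r_0$.
The number of columns with $e(r,t)=v$ is the sum of $c$ over the triples $(r',v,c)$ with $r'\ge r$.
So a triple $(r',v,c)$ contributes $c$ once for each $r$ with $r_0<r\le\min(r',v-k)$.
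All triples recorded so far have $r'\ge r_0$.
With the notation $x_+=\max(x,0)$, their total contribution is
\[\sum c\,\bigl(v-(k+r_0)\bigr)_+\;-\;\sum c\,\bigl((v-r')-k\bigr)_+ .\]
Each sum has the form $\sum c\,(x-z)_+$, where $x$ depends only on the triple and $z$ only on the query.
It is computed in $\Oh(\log n)$ time from a dictionary ordered by $x$ that keeps subtree sums of $c$ and $cx$.

By Lemma~\ref{lem:links} there are $\Oh(n\log^2n)$ lowerings over all $d$, and the bound follows.
\end{proof}

We can now prove the last result.

\begin{theorem}\label{thm:all}
For a word of length $n$, the number of $k$-antipower fragments and the number of different $k$-antipower factors can be computed for all $k\in[2\dd n]$ in $\Oh(n\log^5n)$ total time.
\end{theorem}
\begin{proof}
The number of $(k,d)$-antipower fragments is $S_d(k,0)$.
To keep only first occurrences, we subtract $S_d(k,a)-S_d(k,a')$ for each maximal interval $[a\dd a')$ of $\Rep(kd)$.
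By Lemma~\ref{lem:rep}, the number of values needed is
\[\sum_{k,d\,:\,kd\le n}\Oh\Bigl(\frac{n\log n}{kd}\Bigr)=\Oh(n\log^3n).\]
We compute them by Lemma~\ref{lem:batch} and, for each $k$, sum the results over $d$.
\end{proof}

\end{document}
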